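\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Occ}{\mathsf{Occ}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hub}{\mathit{hub}}
\newcommand{\St}{\ensuremath{\Sigma_2^{\mathrm P}}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Coverage Games with General Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the complexity of coverage games beyond B\"uchi and co-B\"uchi objectives. In these games, a coverer wants each of several objectives to be satisfied by one of her agents, and a disruptor, who uses one strategy against all the agents, wants to prevent this. Kupferman and Shenwald showed that if all objectives are B\"uchi, or all are co-B\"uchi, then coverage is PSPACE-complete and disruption is \St-complete.

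We classify both problems for every finite set of objective types that are Boolean combinations of reachability and B\"uchi conditions. Disruption obeys a dichotomy. It is \St-complete when all the types are monotone, in the same direction, in the set of vertices visited infinitely often. In every other case it is NEXPTIME-complete, already for two agents. In particular, mixing B\"uchi with co-B\"uchi objectives makes it NEXPTIME-complete. Coverage is always PSPACE-complete, and for a fixed number of agents it obeys a trichotomy between NP, \St, and PSPACE.

We also give matching bounds for parity, Streett, Rabin, Muller, Emerson--Lei, and LTL objectives, in general and with a fixed number of agents or objectives. Finally, for every finite set of types, disruption with $m$ objectives can be decided in time $2^{O(2^m/\sqrt m)}$ times a polynomial, and this is optimal under the Exponential Time Hypothesis.
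\end{abstract}

\section*{Introduction}

\emph{Reactive synthesis} is commonly phrased as a game on a graph. The system and its environment move a token, and the system wins if the resulting play satisfies an objective derived from the specification \cite{BL69,PR89}. When the specification has several parts, one play has to satisfy all of them. This leads to generalized reachability and generalized parity games \cite{FH10,CHP07}. In \emph{multi-agent planning}, the parts can instead be shared among several agents.

Kupferman and Shenwald \cite{KS26} model such sharing by \emph{coverage games} (CGs). One player, Coverer, operates $k$ agents. Each agent moves its own token and sees only its own play. The other player, Disruptor, uses the same strategy against all of them. Coverer wants each objective in a list $\beta$ to be satisfied by some agent. The \emph{coverage problem} asks whether she can guarantee this, and the \emph{disruption problem} asks whether Disruptor can guarantee the opposite. It may happen that neither can, so the two problems have to be studied separately.

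The main result of \cite{KS26} is the complexity of both problems when all objectives are B\"uchi or all are co-B\"uchi. It is shown in the first two rows of Table~\ref{tab}. The authors also observe that their PSPACE algorithm for coverage works for all prefix-independent objectives whose conjunctions can be solved in PSPACE. They leave richer objectives, and mixtures of objectives, for future work. Such objectives come up in very simple scenarios. A patrol may have to visit some sites forever and eventually keep away from others, or to visit a site only under a fairness assumption on the environment.

We settle the complexity of both problems for all the objectives in Table~\ref{tab}.

\begin{table}[htb]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{l ccc ccc}
\toprule
&\multicolumn{3}{c}{Coverage}&\multicolumn{3}{c}{Disruption}\\
\cmidrule(lr){2-4}\cmidrule(lr){5-7}
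fixed: & -- & $k$ & $|\beta|$ & -- & $k$ & $|\beta|$\\
\midrule
B\"uchi \cite{KS26} & PSPACE & NP & PTIME & \St & NP & PTIME\\
co-B\"uchi \cite{KS26} & PSPACE & NP & PTIME & \St & \St & PTIME\\
\midrule
B\"uchi mixed with co-B\"uchi & PSPACE & NP & PTIME & NEXPTIME & NEXPTIME & PTIME\\
safety & PSPACE & NP & PTIME & NEXPTIME & NEXPTIME & PTIME\\
reachability & PSPACE & PSPACE & PTIME & NEXPTIME & NEXPTIME & PTIME\\
parity, Streett & PSPACE & \St & co-NP & NEXPTIME & NEXPTIME & PSPACE\\
Rabin, Muller, Emerson--Lei & PSPACE & PSPACE & PSPACE & NEXPTIME & NEXPTIME & PSPACE\\
LTL & \multicolumn{3}{c}{2EXPTIME} & \multicolumn{3}{c}{2EXPTIME}\\
\bottomrule
\end{tabular}
\caption{Each problem is complete for the class shown. An entry for fixed $k$ holds for every $k\ge2$. An entry for fixed $|\beta|$ holds for every $|\beta|\geq3$, with hardness for every $k$ such that $2\le k<|\beta|$.}
\label{tab}
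\end{table}

In the setting of \cite{KS26}, disruption lies in a lower class than coverage. We show that this is a consequence of \emph{monotonicity}, and that the order is reversed as soon as monotonicity fails. The precise statement, Theorem~\ref{main}, is a classification in the style of Schaefer's theorem \cite{Sch78}. It applies to every finite set of objective types built from the conditions ``visit $S$'' and ``visit $S$ infinitely often'', and it gives the first five rows of the table as special cases. It also sharpens the PTIME entries of \cite{KS26}: under the Exponential Time Hypothesis (ETH), the optimal dependence of disruption on $m=|\beta|$ is $2^{\Theta(2^m/\sqrt m)}$, even for B\"uchi objectives.

A related model is \emph{Stackelberg--Pareto synthesis}, in which a leader commits to a strategy and a follower with several objectives responds Pareto-optimally. Bruy\`ere, Fievet, Raskin, and Tamines \cite{BFRT22} proved it NEXPTIME-complete for most classical objectives, using a succinct version of set cover. There, the leader may rely on exponentially many plays as witnesses. In our lower bound, a strategy is tested on just two plays. For a single agent, CGs are ordinary games with a conjunction of objectives. Such games are PSPACE-complete for reachability \cite{FH10} and co-NP-complete for parity objectives \cite{CHP07}. Games with a union of a Rabin and a Streett objective are PSPACE-complete \cite{ALM03}.

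Technically, the central result is the NEXPTIME lower bound (Theorem~\ref{nexp}). It implements the two-prover consistency test of Fortnow, Rompel, and Sipser \cite{FRS94} with objectives that see only the limit of a play. Co-B\"uchi objectives make two agents settle on the same question, and B\"uchi objectives make Disruptor settle on the same answer. Our upper bounds start from the two characterizations of winning strategies in \cite{KS26}, which we restate for arbitrary objectives. The device of forcing two agents into different sub-graphs is also from \cite{KS26}. Several of our other lower bounds adapt the QBF game of Hunter and Dawar \cite{HD05}.

\section{Preliminaries}

\subsection{Two-player games}

A \emph{game graph} $G=\tuple{V_1,V_2,v_0,E}$ has a finite set $V=V_1\uplus V_2$ of vertices, an initial vertex $v_0$, and a total edge relation $E$. A \emph{history} is a nonempty finite path and a \emph{play} is an infinite path. Both start in $v_0$ unless stated otherwise. A \emph{strategy} for Player~$i$ maps each history that ends in $V_i$ to a successor of its last vertex. It is \emph{memoryless} if it depends only on that vertex. A \emph{sink} is a vertex whose only outgoing edge is a self-loop. A graph is \emph{terminating} if its only cycles are self-loops at sinks.

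An \emph{objective} is a set of plays. For $S\subseteq V$, the \emph{atom} $\Occ(S)$ states that the play visits $S$, and the atom $\Inf(S)$ states that it visits $S$ infinitely often. We write $\Fin(S)$ for $\neg\Inf(S)$, and $\mathit{inf}(\rho)$ for the set of vertices that $\rho$ visits infinitely often. We use the following objectives.
\begin{itemize}
\item \emph{Reachability}, \emph{safety}, \emph{B\"uchi}, and \emph{co-B\"uchi} objectives are $\Occ(S)$, $\neg\Occ(S)$, $\Inf(S)$, and $\Fin(S)$, respectively.
\item A \emph{Streett pair} is $\Inf(S)\to\Inf(T)$. A \emph{Streett} objective is a conjunction of Streett pairs, and a \emph{Rabin} objective is the negation of a Streett objective.
\item A \emph{parity} objective assigns priorities to the vertices and requires the largest priority in $\mathit{inf}(\rho)$ to be even. It can be written, in polynomial size, both as a Streett and as a Rabin objective.
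\item A \emph{Muller} objective colors the vertices and lists the permitted sets of colors of $\mathit{inf}(\rho)$.
\item An \emph{Emerson--Lei} (EL) objective is a Boolean formula over $\Inf$ atoms. An \emph{extended EL} objective may also use $\Occ$ atoms. All the objectives above translate to extended EL objectives in polynomial time.
\item An \emph{LTL} objective is an LTL formula over propositions that label the vertices.
\end{itemize}

We rely on four standard facts.
\begin{description}
\item[(F1)] Games with $\omega$-regular objectives are determined, with finite-memory strategies \cite{BL69}. Deciding the winner is PSPACE-complete for Muller and EL objectives \cite{HD05}, and 2EXPTIME-complete for LTL objectives \cite{PR89,ALM03}.
\item[(F2)] A player who wins a Rabin objective has a memoryless winning strategy. Deciding whether Player~1 wins is in co-NP for Streett objectives, and in PTIME for conjunctions of B\"uchi objectives \cite{EJ88,Zie98}.
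\item[(F3)] A game whose objective is given by a truth table over $c$ atoms can be solved in time $2^{\poly(c)}\poly(|G|)$. Indeed, storing the $\Occ$ atoms that already hold and a latest appearance record \cite{GH82} of the $\Inf$ atoms gives a parity game of size $2^{O(c\log c)}|G|$ with $O(c)$ priorities. Parity games of size $N$ with $d$ priorities can be solved in time $2^{\poly(d)}\poly(N)$ \cite{CJKLS17}.
\item[(F4)] An LTL formula of length $N$ has a nondeterministic B\"uchi automaton with $2^{O(N)}$ states \cite{VW94}. A B\"uchi automaton with $s$ states has an equivalent deterministic parity automaton with $2^{O(s\log s)}$ states and $O(s)$ priorities \cite{Pit07}.
\end{description}

\subsection{Coverage games}

A CG is a triple $\tuple{G,k,\beta}$, where $k\geq1$ and $\beta=\tuple{\alpha_1,\dots,\alpha_m}$ is a nonempty list of objectives, possibly with repetitions. Player~1 is called \emph{Coverer} and Player~2 is called \emph{Disruptor}. Let $[m]=\{1,\dots,m\}$, and for a play $\rho$ let $\sat(\rho)=\{i\in[m]:\rho\text{ satisfies }\alpha_i\}$.

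A strategy for Coverer consists of $k$ strategies for Player~1, one per agent. A strategy for Disruptor is a single strategy for Player~2. Together they generate $k$ plays $\rho_1,\dots,\rho_k$, which \emph{cover} $\beta$ if $\bigcup_j\sat(\rho_j)=[m]$. A strategy for Coverer is \emph{covering} if the plays cover $\beta$ for every strategy of Disruptor. A strategy for Disruptor is \emph{disrupting} if they fail to cover $\beta$ for every strategy of Coverer. The \emph{coverage} and \emph{disruption} problems ask whether such strategies exist.

If $k\ge m$, then by determinacy either Player~1 wins each $\alpha_i$, and Coverer can devote an agent to each, or Player~2 wins against some $\alpha_i$, and her strategy is disrupting. Hence we may assume that $k\le m$.

\subsection{Types of objectives}

A \emph{type} is a non-constant function $t:\{0,1\}^q\times\{0,1\}^r\to\{0,1\}$, where $q,r\geq0$. An objective \emph{of type $t$} has the form
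\[
t\bigl(\Occ(S_1),\dots,\Occ(S_q),\ \Inf(T_1),\dots,\Inf(T_r)\bigr).
\]
Equivalently, each vertex $v$ has a \emph{label} $(o(v),z(v))\in\{0,1\}^q\times\{0,1\}^r$. A play satisfies the objective iff $t(o,z)=1$, where $o$ is the join of $o(v)$ over the vertices it visits, and $z$ is the join of $z(v)$ over those it visits infinitely often. Order and join are taken coordinatewise. For a set $\Gamma$ of types, a \emph{$\Gamma$-CG} is a CG in which every objective has a type from $\Gamma$.

A type $t$ is \emph{increasing} if it does not depend on $o$ and is non-decreasing in $z$. It is \emph{decreasing} if it does not depend on $o$ and is non-increasing in $z$. It is \emph{separable} if there are $o^*\in\{0,1\}^q$ and $P\subseteq\{0,1\}^r$ such that
\[
t(o,z)=1\quad\text{iff}\quad o\le o^*\text{ and }z\in P.
\]
Thus, a separable type is the conjunction of a safety condition and an EL condition. We call $t$
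\begin{itemize}
\item \emph{convex} if it is separable, and $a\le b\le c$ with $a,c\in P$ implies $b\in P$;
\item \emph{weakly join-closed} if it is separable, and $a,b\le c$ with $a,b,c\in P$ implies $a\vee b\in P$.
\end{itemize}
Every convex type is weakly join-closed. The B\"uchi, co-B\"uchi, and safety types are convex. A Streett pair is weakly join-closed but not convex. The type $\Fin(X)\vee\Fin(Y)\vee\Inf(Z)$ is separable but not weakly join-closed. Reachability is not separable.

We can now state our results. Their proofs are assembled in Section~\ref{sum}.

\begin{thm}\label{main}
Let $\Gamma$ be a nonempty finite set of types. The following hold for $\Gamma$-CGs.
\begin{enumerate}
\item The coverage problem is PSPACE-complete. For every fixed $k\ge2$, it is NP-complete if all the types are convex, \St-complete if all are weakly join-closed but not all are convex, and PSPACE-complete otherwise.
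\item If all the types are increasing, or all are decreasing, then the disruption problem is \St-complete. For every fixed $k\ge2$, it is NP-complete in the first case and \St-complete in the second. For all other $\Gamma$, it is NEXPTIME-complete, also for every fixed $k\ge2$.
\item For every fixed $m$, both problems are PTIME-complete. The disruption problem can be solved in time $2^{O(2^m/\sqrt m)}\poly(|G|)$. Under ETH, it cannot be solved in time $2^{o(2^m/\sqrt m)}\poly(|G|)$, even for $k=2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{classical}
The coverage and disruption problems have the complexities listed in Table~\ref{tab}.
\end{thm}

\section{Properties of Coverage Games}

In this section we relate both problems to two-player games, and prepare two tools for the lower bounds.

\subsection{Covering and disrupting strategies}

Consider a history $h$, starting in any vertex, a number $j\ge1$, and a set $B\subseteq[m]$. We call $h$ \emph{$(j,B)$-covering} if $j$ agents that continue from $h$ have strategies that cover the objectives indexed by $B$ against every strategy of Disruptor. Objectives are evaluated on whole plays, including $h$. A \emph{split} of $(j,B)$ consists of $(j_1,B_1)$ and $(j_2,B_2)$ with $j_1,j_2\ge1$, $j_1+j_2=j$, and $B_1\cup B_2=B$. We call $h$ \emph{$(j,B)$-splitting} if, for some split, it is both $(j_1,B_1)$-covering and $(j_2,B_2)$-covering.

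The next lemma is the fork characterization of \cite[Lemma~3.3 and Theorem~3.5]{KS26}. Stating it for histories removes the need for prefix independence.

\begin{lem}\label{fork}
A history $h$ is $(j,B)$-covering iff Player~1 can force, from $h$, a play that satisfies $\bigwedge_{i\in B}\alpha_i$ or has a $(j,B)$-splitting prefix of length at least $|h|$.
\end{lem}
\begin{proof}
Suppose that Player~1 has such a strategy, and let all $j$ agents follow it. As Disruptor uses one strategy, they generate the same path. At the first splitting prefix, if there is one, they switch to the two covering strategies of the split. Either way, $B$ is covered.

Conversely, let $f^1,\dots,f^j$ cover $B$ from $h$, and let $\rho$ extend $h$ according to $f^1$. If all the strategies agree along $\rho$, then against some strategy of Disruptor all the agents generate $\rho$. So $\rho$ satisfies $\bigwedge_{i\in B}\alpha_i$.

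Otherwise, let $h'$ be the first prefix, from $h$ on, at which they disagree. Let $A_1$ be the set of agents that agree with $f^1$ at $h'$, and let $A_2$ be the rest. For $e\in\{1,2\}$, let $B_e$ consist of those $i\in B$ such that, from $h'$ and against every strategy of Disruptor, some agent in $A_e$ satisfies $\alpha_i$. Suppose that some $i\in B$ is in neither set, and let $g_1$ and $g_2$ be strategies of Disruptor that witness this. After $h'$, the two groups never meet the same history. Hence a single strategy can lead all the agents to $h'$, and then act as $g_1$ against $A_1$ and as $g_2$ against $A_2$. It leaves $\alpha_i$ uncovered, a contradiction. So $B_1\cup B_2=B$, and $h'$ is splitting.
\end{proof}

A family $\Delta\subseteq2^{[m]}$ is \emph{$k$-deficient} if no $k$ of its members, with repetitions allowed, have union $[m]$. The downward closure of a $k$-deficient family is $k$-deficient. The following is a restatement of \cite[Lemma~5.2]{KS26}.

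\begin{lem}\label{delta}
A strategy for Disruptor is disrupting iff there is a downward-closed $k$-deficient family $\Delta$ such that $\sat(\rho)\in\Delta$ for all plays $\rho$ consistent with it.
\end{lem}
\begin{proof}
Against a fixed strategy of Disruptor, the agents can generate any $k$ plays consistent with it, and only such plays. So the strategy is disrupting iff the sets $\sat(\rho)$ of these plays form a $k$-deficient family.
\end{proof}

\subsection{What a type can express}

A type \emph{expresses} a form of objective if each objective of this form can be rewritten, in polynomial time and on the same graph, as an objective of that type.

\begin{lem}\label{express}
Let $t$ be a type.
\begin{enumerate}
\item If raising a coordinate of $o$ can raise the value of $t$, then $t$ expresses reachability. If it can lower the value, then $t$ expresses safety. The same holds for $z$, with B\"uchi and co-B\"uchi, respectively.
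\item In terminating graphs, $t$ expresses ``the play ends in $S$'' for every set $S$ of sinks.
\item If $t$ is separable and not convex, then it expresses Streett pairs.
\item If $t$ is separable and not weakly join-closed, then for disjoint $X,Y,Z\subseteq V$ it expresses an objective that agrees with $\Fin(X)\vee\Fin(Y)\vee\Inf(Z)$ on all plays that satisfy $\Inf(X\cup Y)$.
\item If $t$ is not separable, then in terminating graphs it expresses at least one of the following two forms, for non-sinks $u$ and sinks $s$: ``if the play ends in $s$, then it visits $u$'', and ``if the play ends in $s$, then it does not visit $u$''.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Use the given set in the coordinate in question. Fix each other coordinate to the required constant by using $\emptyset$ or $V$.

(2) Label non-sinks by $0$, sinks in $S$ by a satisfying tuple of $t$, and other sinks by a falsifying tuple.

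(3) Take $a\le b\le c$ with $a,c\in P$ and $b\notin P$, and let all $o$-labels be $0$. To express $\Inf(S)\to\Inf(T)$, use the $z$-label $c$ on $T$, $b$ on $S\setminus T$, and $a$ elsewhere.

(4) Take $a,b\le c$ in $P$ with $a\vee b\notin P$, and let all $o$-labels be $0$. Use the $z$-label $a$ on $X$, $b$ on $Y$, $c$ on $Z$, and $0$ elsewhere.

(5) If $t$ expresses reachability, then the first form is obtained by reaching $u$ or a sink other than $s$. Otherwise, by (1), $t$ is non-increasing in $o$. We claim that there are satisfying tuples $(o_1,z_1)$ and $(o_2,z_2)$ with $t(o_1\vee o_2,z_2)=0$. If not, let $o^*$ be the join of the $o$-parts of all satisfying tuples. Then $t(0,z)=1$ implies $t(o^*,z)=1$. So $t(o,z)=1$ iff $o\le o^*$ and $t(0,z)=1$, and $t$ is separable, a contradiction. Now label $u$ by $(o_1,0)$, $s$ by $(o_2,z_2)$, the other sinks by $(0,z_1)$, and everything else by $0$. This gives the second form.
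\end{proof}

\begin{lem}\label{pad}
A $\Gamma$-CG with $k$ agents and $m$ objectives can be transformed in polynomial time into a $\Gamma$-CG with $k+1$ agents and $m+1$ objectives that has the same answers to both problems. The same holds for parity CGs and for Rabin CGs.
\end{lem}
\begin{proof}
Add a new initial vertex, owned by Coverer, with edges to $v_0$ and to a new sink $s$. Let the play that ends in $s$ violate all the old objectives, and add an objective that only this play satisfies. For types, give the new initial vertex the label $0$ and give $s$ a falsifying label in each old objective. In the new objective, give $s$ a satisfying label and all old vertices one falsifying label. For parity and Rabin objectives, use an odd priority for $s$ or keep it out of all pairs, and add the objective $\Inf(\{s\})$. To cover the new list, some agent must go to $s$, and the at most $k$ agents that go to $v_0$ must cover $\beta$. This is also sufficient.
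\end{proof}

Repeating an objective increases $m$ and changes neither answer. Together with Lemma~\ref{pad}, this lets us prove lower bounds for the smallest values of $k$ and $m$ only.

\section{The Complexity of the Coverage Problem}

In this section we show that coverage is PSPACE-complete for all types. The upper bound extends the recursion of \cite[Theorem~4.1]{KS26} by remembering which $\Occ$ atoms already hold.

\begin{thm}\label{covup}
For extended EL objectives, the coverage problem is in PSPACE. It can also be solved in time $2^{\poly(c+m)}$ times a polynomial, where $c$ is the number of atoms in $\beta$. For LTL objectives, it is in 2EXPTIME.
\end{thm}
\begin{proof}
Let $O$ be the set of $\Occ$ atoms in $\beta$, and let $O(v)$ consist of those whose set contains $v$. For $R\subseteq O$, let $C(R,j,B)$ be the set of vertices $v$ such that the one-vertex history $v$ is $(j,B)$-covering when the atoms in $R$ are replaced by true. We have to decide whether $v_0\in C(\emptyset,k,[m])$. Note that a history affects the objectives only through its last vertex and the atoms it makes true. Let $T(R,j,B)$ be the union of $C(R,j_1,B_1)\cap C(R,j_2,B_2)$ over all splits of $(j,B)$.

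By Lemma~\ref{fork}, $C(R,j,B)$ is the winning region of Player~1 in the following EL game.
\begin{itemize}
\item Each vertex $u$ with $O(u)\not\subseteq R$ becomes a sink, which is winning iff $u\in C(R\cup O(u),j,B)$.
\item Each remaining vertex of $T(R,j,B)$ becomes a winning sink.
\item A play that avoids these sinks is evaluated by $\bigwedge_{i\in B}\alpha_i$, with the atoms in $R$ set to true and those in $O\setminus R$ set to false.
\end{itemize}
Each recursive call enlarges $R$ or decreases $j$, so the recursion has depth at most $|O|+k$. A call enumerates the splits one at a time, stores polynomially many sets of vertices, and solves one EL game. By (F1), polynomial space suffices. Alternatively, we can tabulate all $2^{|O|}\cdot k\cdot 2^m$ sets. Each game has at most $c+2$ atoms, so (F3) gives the time bound.

For LTL, use (F4) to construct a deterministic parity automaton for $\bigwedge_{i\in B}\alpha_i$, for each $B\subseteq[m]$. The product of $G$ with all $2^m$ automata has doubly exponential size. Whether a history is $(j,B)$-covering depends only on the product vertex it reaches. By Lemma~\ref{fork}, these sets of product vertices can be computed by induction on $j$, solving one parity game for each $(j,B)$. Each game has exponentially many priorities, so the total time is doubly exponential.
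\end{proof}

For the lower bound, we make the reduction of \cite[Theorem~4.2]{KS26} terminating, so that it applies to every type.

\begin{thm}\label{covlow}
For every nonempty $\Gamma$, the coverage problem for $\Gamma$-CGs is PSPACE-hard.
\end{thm}
\begin{proof}
Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$ with $\varphi$ in CNF. The graph has vertices $u_1,\dots,u_n$ and starts in $u_1$. Coverer owns $u_i$ iff $Q_i=\exists$. The successors of $u_i$ are the literals $x_i$ and $\bar x_i$, both owned by Coverer. Each such literal $\ell$ has an edge to a sink $s_\ell$ and, if $i<n$, to $u_{i+1}$. There are $n$ agents. For each $i$ there is an objective to end in $\{s_{x_i},s_{\bar x_i}\}$, and for each clause $C$ there is an objective to end in $\{s_\ell:\ell\in C\}$. These are expressible by Lemma~\ref{express}(2).

If $\Phi$ is true, the agents move together according to Skolem functions for $\Phi$, leaving one agent in a sink at each level. This covers all the objectives. Conversely, fix a covering strategy. Against each memoryless strategy of Disruptor, exactly one agent ends at each level, so the outcome defines an assignment, and this assignment satisfies $\varphi$. A universal $x_i$ gets the value that Disruptor chooses at $u_i$. The value of an existential $x_i$ depends only on her choices at $u_1,\dots,u_{i-1}$. Hence $\Phi$ is true.
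\end{proof}

\section{The Complexity of the Disruption Problem}

In this section we prove the dichotomy for disruption. In general, the family $\Delta$ of Lemma~\ref{delta} serves as an exponential witness.

\begin{thm}\label{disup}
The disruption problem is in NEXPTIME for extended EL objectives, and in 2EXPTIME for LTL objectives.
\end{thm}
\begin{proof}
Guess $\Delta\subseteq2^{[m]}$. Check that it is $k$-deficient by computing the unions of $j$ of its members for $j=1,\dots,k$, which takes time $2^{O(m)}$. Then check that Player~2 can force $\sat(\rho)\in\Delta$. By (F3), this takes exponential time. Correctness follows from Lemma~\ref{delta}.

For LTL formulas of total length $N$, enumerate all families $\Delta$. The condition $\sat(\rho)\in\Delta$ is a disjunction of at most $2^m$ formulas of length $O(N)$, so it has a B\"uchi automaton with $2^{O(N)}$ states. By (F4), the corresponding game can be solved in doubly exponential time.
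\end{proof}

Monotone objectives have polynomial witnesses. The next theorem extends \cite[Theorems~5.4 and~5.9]{KS26}, which treat B\"uchi and co-B\"uchi objectives.

\begin{thm}\label{mono}
If all the types in $\Gamma$ are increasing, or all are decreasing, then the disruption problem for $\Gamma$-CGs is in \St. In the increasing case, it is in NP for every fixed $k$.
\end{thm}
\begin{proof}
For a nonempty $X\subseteq V$, let $\sat(X)$ be the set of indices of the objectives that hold when $\mathit{inf}(\rho)=X$. It can be computed in polynomial time.

Suppose that the types are increasing, and let $\Delta$ be downward closed. Then $\sat(\rho)\in\Delta$ is equivalent to the disjunction of $\Fin(V\setminus X)$ over all $X$ with $\sat(X)\in\Delta$. This is a Rabin objective. By Lemma~\ref{delta} and (F2), it suffices to guess a memoryless strategy for Disruptor. In the graph restricted by this strategy, consider the reachable strongly connected components that contain a cycle. Each of them equals $\mathit{inf}(\rho)$ for some play, and each set $\mathit{inf}(\rho)$ is contained in one of them. So the strategy is disrupting iff the sets $\sat(X)$ of these components form a $k$-deficient family. This check is in co-NP, and in PTIME for fixed $k$.

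Now suppose that the types are decreasing. Call $W\subseteq V$ a \emph{cage} if it contains $v_0$, all successors of its $V_1$-vertices, and some successor of each of its $V_2$-vertices. Call a nonempty $X\subseteq W$ \emph{closed} if it contains some successor of each of its $V_1$-vertices, and all successors in $W$ of its $V_2$-vertices. We claim that a disrupting strategy exists iff, for some cage $W$, the family $\{\sat(X):X\subseteq W\text{ is closed}\}$ is $k$-deficient. This condition is in \St.

Given such a cage, let Disruptor choose the successors in $W$ of each of her vertices in round-robin order. Then $\mathit{inf}(\rho)$ is closed for every consistent play $\rho$, so the strategy is disrupting. Conversely, let $f$ be disrupting, and let $W$ be the set of vertices that occur in plays consistent with $f$. This is a cage. Given a closed $X$, an agent can follow a consistent history into $X$ and then always choose successors in $X$. The moves of $f$ stay in $W$, hence in $X$. The resulting play $\rho$ has $\mathit{inf}(\rho)\subseteq X$, so $\sat(X)\subseteq\sat(\rho)$. By Lemma~\ref{delta}, the family is $k$-deficient.
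\end{proof}

We now show that without monotonicity, the bound of Theorem~\ref{disup} is attained. In the reduction, a strategy of Disruptor encodes a tiling of an exponential grid. One agent asks for the tiles of two adjacent cells, and the other asks for the tile of a single cell. Coverer succeeds if she catches Disruptor giving different answers about the same cell.

\begin{thm}\label{nexp}
The disruption problem with two agents is NEXPTIME-hard for each of the following: a mixture of B\"uchi and co-B\"uchi objectives, reachability objectives, and safety objectives.
\end{thm}
\begin{proof}
We reduce from the exponential tiling problem, which is NEXPTIME-complete \cite{Fur84,Pap94}. An instance consists of a set $\Theta$ of tiles, relations $R_h,R_v\subseteq\Theta^2$, a tile $\theta^*$, and $n\geq1$ in unary. A \emph{tiling} is a map $\tau:\{0,\dots,2^n-1\}^2\to\Theta$ such that $\tau(0,0)=\theta^*$, and such that $(\tau(x,y),\tau(x+1,y))\in R_h$ and $(\tau(x,y),\tau(x,y+1))\in R_v$ whenever both cells exist. The question is whether a tiling exists.

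We encode a cell $(x,y)$ by $2n$ bits, and call $(x+y)\bmod2$ its \emph{parity}. A \emph{link} is a pair $(p_0,p_1)$ of adjacent cells in which $p_e$ has parity $e$. Its \emph{kind} consists of the vector $p_1-p_0$ and of whether $p_0=(0,0)$. A pair $(\theta_0,\theta_1)$ of tiles is \emph{legal} for the link if placing $\theta_e$ on $p_e$ respects the relevant relation, and $\theta_0=\theta^*$ in case $p_0=(0,0)$. Legality depends only on the kind. A map $\tau$ is a tiling iff $(\tau(p_0),\tau(p_1))$ is legal for every link. We may assume that every link has a legal pair, as otherwise the instance is negative.

\medskip\noindent\emph{The graph.}
From $v_0$, Coverer moves to the entry of one of three disjoint sub-graphs $L$, $K_0$, and $K_1$. A play never leaves its sub-graph, and consists of rounds that start at the entry. Some vertices \emph{write} bits in positions $(e,i)$, where $e\in\{0,1\}$ is a \emph{side} and $i\in[2n]$. Others \emph{answer} a tile on a side.

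In a round of $K_e$, Coverer writes an arbitrary cell on side $e$. She does so in a chain of $2n$ binary choices, where the two vertices of the $i$-th choice write $0$ and $1$ in position $(e,i)$. The chain ends in a vertex of Disruptor. It has one successor for each tile $\theta$, which answers $\theta$ on side $e$ and leads back to the entry.

In a round of $L$, Coverer writes a link $(p_0,p_1)$, with $p_e$ on side $e$. A deterministic automaton of constant size can read the four coordinates in parallel, least significant bits first, check that they form a link, and determine its kind. We unfold this automaton into $n$ layers of vertices owned by Coverer. A vertex in layer $j$ stores the four bits read in step $j$ and the state reached, and it writes these bits in their positions. We delete the vertices that lie on no accepting run. The paths through the layers now correspond exactly to the links. Each vertex in the last layer leads to a vertex of Disruptor that stores the kind. It has one successor for each legal pair $(\theta_0,\theta_1)$, which answers $\theta_0$ on side $0$ and $\theta_1$ on side $1$, and leads back to the entry.

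\medskip\noindent\emph{The objectives.}
Let $W(e,i,b)$ consist of the vertices of $L$ that write $b$ in position $(e,i)$ and the vertices of $K_e$ that write $1-b$ there. Let $A(e,\theta)$ consist of the vertices that answer a tile other than $\theta$ on side $e$. The objectives are:
\begin{enumerate}
\item $\Inf(L)$ and $\Inf(K_0\cup K_1)$;
\item $\Fin(W(e,i,b))$, for all $e,b\in\{0,1\}$ and $i\in[2n]$;
\item $\Inf(A(e,\theta)\cup K_{1-e})$, for all $e\in\{0,1\}$ and $\theta\in\Theta$.
\end{enumerate}
The construction is polynomial. By the objectives in (1), two plays can cover $\beta$ only if one lies in $L$ and the other in some $K_e$.

\medskip\noindent\emph{Claim.} A play $\rho$ in $L$ and a play $\rho'$ in $K_e$ cover $\beta$ iff
\begin{itemize}
\item[(i)] there is a cell that both eventually always write on side $e$, and
\item[(ii)] there is no tile that both eventually always answer on side $e$.
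\end{itemize}
Indeed, the objectives in (1) are covered, and $\rho'$ satisfies all the objectives of side $1-e$. Fix $i$, and let $I$ and $I'$ be the nonempty sets of bits that $\rho$ and $\rho'$ write infinitely often in position $(e,i)$. The objective $\Fin(W(e,i,b))$ is uncovered iff $b\in I$ and $1-b\in I'$. So it is covered for both values of $b$ iff $I$ and $I'$ are the same singleton. This gives (i). The objective in (3) for $e$ and $\theta$ is uncovered iff both plays eventually answer only $\theta$ on side $e$. This gives (ii).

\medskip\noindent\emph{Correctness.}
If $\tau$ is a tiling, let Disruptor answer, in every round, the tiles that $\tau$ assigns to the cells just written. Whenever (i) holds with a cell $p$, both plays eventually always answer $\tau(p)$, so (ii) fails. Hence this strategy is disrupting.

Conversely, let $f$ be disrupting. For a cell $p$ of parity $e$, let $\rho_p$ be the play in $K_e$ that is consistent with $f$ and writes $p$ in all rounds. For a link $(p_0,p_1)$, define the play $\rho_{p_0,p_1}$ in $L$ in the same way. For each $e$, the plays $\rho_{p_0,p_1}$ and $\rho_{p_e}$ satisfy (i). As they do not cover $\beta$, there is a tile that both eventually always answer on side $e$. Every cell belongs to a link, so we can define $\tau(p)$ as the eventual answer in $\rho_p$. Then $\rho_{p_0,p_1}$ eventually always answers $(\tau(p_0),\tau(p_1))$, and so this pair is legal. Thus $\tau$ is a tiling.

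\medskip\noindent\emph{Reachability and safety.}
Turn the answering vertices into sinks, so that each play has a single round. For reachability, use the target sets
\[
L,\qquad K_0\cup K_1,\qquad W(e,i,1-b)\cup K_{1-e},\qquad A(e,\theta)\cup K_{1-e}.
\]
For safety, the corresponding sets to avoid are $K_0\cup K_1$, $L$, $W(e,i,b)$, and the set of vertices that answer $\theta$ on side $e$. A round writes each position of its sides exactly once, and gives one answer on each of them. So in both versions, a play satisfies exactly the objectives that the infinite repetition of its round satisfies in the construction above. The claim and the correctness proof therefore hold with the words ``eventually always'' removed.
\end{proof}

\section{Parameterized Complexity of Coverage Games}

In this section we fix the number of agents or the number of objectives. Several lower bounds use the following game, which adapts the one of Hunter and Dawar \cite{HD05}.

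Let $\Phi=Q_nx_n\cdots Q_1x_1\,\varphi$, where $\varphi$ is a nonempty disjunction of nonempty terms. Note that outer variables have larger indices. The graph $G_\Phi$ has an initial vertex $\hub$, from which Player~1 chooses a term. Player~2 then chooses a literal of this term, and the play returns to $\hub$. Each literal is a single vertex. The \emph{rank} of a play is the largest $i$ such that $x_i$ or $\bar x_i$ is visited infinitely often. A play of rank $i$ is \emph{good} if either $Q_i=\exists$ and exactly one of these two literals is visited infinitely often, or $Q_i=\forall$ and both are. Otherwise it is \emph{bad}.

\begin{lem}\label{qbf}
If $\Phi$ is false, then Player~2 can force a bad play. If $\Phi$ is true, then Player~1 can force a good play. Moreover, she can do so while maintaining an assignment $\sigma$, updated after each round, such that:
\begin{enumerate}
\item[(a)] the literal visited in a round is true under the current $\sigma$;
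\item[(b)] a universal variable changes its value exactly after the rounds that visit one of its literals;
\item[(c)] an existential variable $x_i$ changes its value only after rounds that visit a universal literal of index greater than $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $\Phi$ is true, and fix Skolem functions, which give each existential $x_i$ a value that depends on the universal variables of greater index. Player~1 keeps $\sigma$ consistent with them, and chooses a term that is true under $\sigma$. When a universal literal is visited, she flips its variable and recomputes the existential variables. This gives (a)--(c). Consider a play of rank $i$. If $Q_i=\exists$, then $\sigma(x_i)$ is eventually constant by (c), so by (a) only one literal of $x_i$ recurs. If $Q_i=\forall$, then the visits to $x_i$ and $\bar x_i$ alternate, by (a) and (b). So the play is good.

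If $\Phi$ is false, Player~2 acts dually. She keeps an assignment consistent with Skolem functions for $\neg\Phi$, and chooses a literal that is false under it. If this literal is existential, she flips its variable and recomputes the universal variables. In a play of rank $i$, the two literals of $x_i$ alternate if $Q_i=\exists$, and only one recurs if $Q_i=\forall$. So the play is bad.
\end{proof}

\subsection{CGs with a fixed number of agents}

The disruption problem for fixed $k$ was handled in the previous section. For coverage, we first bring weakly join-closed objectives into a convenient form. A \emph{Fin-condition} is a conjunction of nonempty clauses $\Fin(X_1)\vee\dots\vee\Fin(X_l)$. An objective is in \emph{normal form} if it is $\neg\Occ(U)\wedge D\wedge S$, where $D$ is a Fin-condition and $S$ is a Streett objective. We regard a B\"uchi objective $\Inf(T)$ as the pair $\Inf(V)\to\Inf(T)$.

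\begin{lem}\label{normal}
Objectives of a fixed weakly join-closed type can be put in normal form in polynomial time. If the type is convex, then $S$ can be taken to be a conjunction of B\"uchi objectives.
\end{lem}
\begin{proof}
Let $U$ be the set of vertices $v$ with $o(v)\not\le o^*$. The downward closure $P^\downarrow$ of $P$ contains $0$ and is defined by nonempty negative clauses. These give $D$.

Let $J$ be the set of joins of nonempty subsets of $P$. If a member of $J$ lies below some $c\in P$, then it is in $P$, by repeated use of weak join-closedness. So $P=P^\downarrow\cap J$. We exclude each $a\notin J$ by a clause that holds throughout $J$. If no member of $J$ lies below $a$, use $\bigvee_{j:a_j=0}z_j$. Otherwise, let $b\in J$ be the join of the members of $J$ below $a$. Choose $i$ with $a_i=1$ and $b_i=0$, and use $z_i\to\bigvee_{j:a_j=0}z_j$. Since a disjunction of $\Inf$ atoms is an $\Inf$ atom, each of these clauses is a Streett pair.

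If the type is convex, then $P$ is the intersection of $P^\downarrow$ with the upward closure of $P$. The latter is defined by positive clauses, which are B\"uchi objectives.
\end{proof}

The next lemma uses the standard removal of attractors \cite{Zie98}.

\begin{lem}\label{core}
Let $D$ be a Fin-condition and $S$ a Streett objective. Deciding whether Player~1 wins $D\wedge S$ from a given vertex is in \St. It is in NP if $S$ is a conjunction of B\"uchi objectives.
\end{lem}
\begin{proof}
Call a nonempty set $X$ of vertices a \emph{core} of a game graph $H$ if:
\begin{itemize}
\item Player~2 has no edge of $H$ leaving $X$, and each Player~1 vertex of $X$ has a successor in $X$;
\item $D$ holds when $\mathit{inf}(\rho)=X$; and
\item Player~1 wins $S$ from every vertex of the sub-graph induced by $X$.
\end{itemize}
Since $D$ is preserved when $\mathit{inf}(\rho)$ shrinks, Player~1 wins $D\wedge S$ from every vertex of a core.

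Conversely, if she wins from some vertex of $H$, then $H$ has a core. To see this, take the product of $H$ with a finite-memory winning strategy, and let $X$ be the projection of a reachable bottom strongly connected component. The first condition holds since no edge leaves this component. Some consistent play visits exactly $X$ infinitely often, which gives the second. From any vertex of $X$, the strategy, started in a suitable memory state, stays in $X$ and satisfies $S$. This gives the third.

Start with $H=G$. Repeatedly choose a core of $H$, and remove from $H$ the vertices from which Player~1 can force a visit to it. Player~1 cannot leave the remaining graph, and $D\wedge S$ is prefix-independent. So at every stage, her winning region in $G$ consists of the removed vertices and her winning region in $H$. Hence a vertex is winning iff it is removed by some sequence of at most $|V|$ cores. We guess this sequence. By (F2), checking it is in co-NP, and in PTIME for conjunctions of B\"uchi objectives.
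\end{proof}

\begin{thm}\label{kup}
For every fixed $k$, the coverage problem for objectives in normal form is in \St. It is in NP if their Streett parts are conjunctions of B\"uchi objectives.
\end{thm}
\begin{proof}
Write $\alpha_i=\neg\Occ(U_i)\wedge D_i\wedge S_i$ and $U_B=\bigcup_{i\in B}U_i$. A history that visits $U_B$ is neither $(j,B)$-covering nor $(j,B)$-splitting. For other histories, both properties depend only on the last vertex. Let $C(j,B)$ and $T(j,B)$ be the sets of vertices that are $(j,B)$-covering and $(j,B)$-splitting, as one-vertex histories.

For $T\subseteq V$, consider the game in which the vertices of $U_B$ become losing sinks, the other vertices of $T$ become winning sinks, and all other plays are evaluated by $\bigwedge_{i\in B}(D_i\wedge S_i)$. Let $\Win(T,B)$ be the winning region of Player~1 in it. This set is monotone in $T$, and Lemma~\ref{fork} gives
\begin{equation}\label{rec}
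C(j,B)=\Win(T(j,B),B),\qquad T(j,B)=\bigcup_{\text{splits}}\bigl(C(j_1,B_1)\cap C(j_2,B_2)\bigr).
\end{equation}
The game has the form treated in Lemma~\ref{core}. Indeed, we add the clause $\Fin(U_B)$, remove the winning sinks from the sets in each $D_i$, and add them to the right-hand side of each Streett pair.

As in \cite[Theorem~6.1]{KS26}, we guess the whole recursion. A certificate for $v\in C(j,B)$ consists of a set $T$ with $v\in\Win(T,B)$ and, for each $u\in T$, a split together with certificates for $u\in C(j_1,B_1)$ and $u\in C(j_2,B_2)$. By (\ref{rec}) and monotonicity, a certificate exists iff $v\in C(j,B)$. It is a tree of depth at most $k$ and degree at most $2|V|$. For fixed $k$ it has polynomial size, and Lemma~\ref{core} handles the claims at its nodes.
\end{proof}

The following lower bounds show that convexity and weak join-closedness are exactly the right borders.

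\begin{thm}\label{klow}
For every type $t$, the coverage problem for $\{t\}$-CGs is
\begin{enumerate}
\item NP-hard for $k=2$;
\item \St-hard for $k=2$, if $t$ is separable and not convex;
\item PSPACE-hard for $k=1$, if $t$ is not weakly join-closed.
\end{enumerate}
\end{thm}
\begin{proof}
(1) We use a terminating version of the reduction in \cite[Theorem~6.1]{KS26}. Given a CNF formula, Coverer first chooses one of two sides. On the first side, Disruptor chooses a variable, and Coverer chooses one of its literals $\ell$ and ends in a sink $a_\ell$. On the second side, Disruptor chooses a clause, and Coverer chooses one of its literals $\ell$ and ends in a sink $b_\ell$. The objectives are to end on the first side, to end on the second side, and, for each $\ell$, to end outside $\{a_\ell,b_{\bar\ell}\}$. They are expressible by Lemma~\ref{express}(2).

Coverer must send one agent to each side. The strategy of the first agent is an assignment, and that of the second selects a literal in each clause. As Disruptor chooses the variable and the clause independently, these strategies are covering iff all the selected literals are true under the assignment.

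\medskip
(2) By Lemma~\ref{express}(3), we may use Streett pairs, which include B\"uchi and co-B\"uchi objectives. Let $\Phi=\exists X\forall Y\varphi$ with $\varphi$ in DNF and $X\ne\emptyset$. Coverer first moves either to $G_\Phi$ or to a sub-graph $K$ that she owns. In each round of $K$, she visits one of the vertices $d(x)$ and $d(\bar x)$ for every $x\in X$. The objectives are $\Inf(K)$, $\Inf(\{\hub\})$, and one objective for each literal $\ell$:
\[
\alpha_\ell=\begin{cases}\Fin(\{\ell,d(\bar\ell)\})&\text{if $\ell$ is an $X$-literal,}\\ \Inf(\{\ell\}\cup K)\to\Inf(\{\bar\ell\})&\text{if $\ell$ is a $Y$-literal.}\end{cases}
\]

Suppose that $\Phi$ is true. One agent plays in $G_\Phi$ as in Lemma~\ref{qbf}. By (c), the restriction $\xi$ of $\sigma$ to $X$ never changes. By (a), this agent satisfies $\alpha_\ell$ for the $X$-literals that are false under $\xi$. By (a) and (b), it satisfies $\alpha_\ell$ for all $Y$-literals. The other agent goes to $K$ and visits $d(\ell)$ only for literals that are true under $\xi$. It satisfies $\alpha_\ell$ for these literals. So all objectives are covered.

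Suppose that $\Phi$ is false, and consider a strategy that sends one agent to each part, as a covering strategy must. The play in $K$ does not depend on Disruptor. Choose an assignment $\xi$ to $X$ such that this play visits $d(\ell)$ infinitely often for each $\ell$ that is true under $\xi$. Extend $\xi$ to an assignment that falsifies $\varphi$, and let Disruptor always choose a literal that is false under it. Then some false literal $\ell$ is visited infinitely often, and $\bar\ell$ is never visited. Both plays violate $\alpha_\ell$.

\medskip
(3) Assume first that $t$ is not separable. We use the usual evaluation game of a QBF with a CNF matrix, as in \cite{FH10}. The players choose values in the order of the quantifiers, visiting one literal vertex for each variable. Player~2 then chooses a clause, and Player~1 chooses a literal $\ell$ of it and ends in a sink $s_\ell$. For each $\ell$ we take the objective ``if the play ends in $s_\ell$, then it visits $\ell$''. Every play visits exactly one of $\ell$ and $\bar\ell$, so either form in Lemma~\ref{express}(5) expresses it. A single agent can force all these objectives iff the QBF is true.

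Now assume that $t$ is separable. It is not convex, so parts (3) and (4) of Lemma~\ref{express} both apply. Given $\Phi$ as in Lemma~\ref{qbf}, modify $G_\Phi$ so that each round begins with Player~1 visiting one of the new vertices $d(x_i)$ and $d(\bar x_i)$ for every existential $x_i$. Let $Z_i$ be the set of the original literal vertices of index greater than $i$. The objectives are
\[
\begin{array}{ll}
\Fin(\{x_i,d(x_i)\})\vee\Fin(\{\bar x_i,d(\bar x_i)\})\vee\Inf(Z_i)&\text{for each existential variable }x_i,\\[2pt]
\Inf(\{\ell\})\to\Inf(\{\bar\ell\})&\text{for each universal literal }\ell.
\end{array}
\]
The first ones are expressible because $d(x_i)$ or $d(\bar x_i)$ is visited in every round.

If $\Phi$ is true, Player~1 follows Lemma~\ref{qbf} and visits $d(\ell)$ for the literals $\ell$ that are true under the current $\sigma$. The Streett pairs hold by (a) and (b). If $x_i$ is existential and $Z_i$ is visited finitely often, then $\sigma(x_i)$ is eventually constant by (c), so by (a) one of the two $\Fin$ disjuncts holds. If $\Phi$ is false, Player~2 ignores the new vertices and forces a bad play. A bad play of rank $i$ violates an objective associated with $x_i$.
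\end{proof}

\subsection{CGs with a fixed number of objectives}

For a finite set of types, fixing $m$ fixes the number of atoms, and both problems become tractable. We determine how the cost of disruption grows with $m$. Recall that ETH asserts that 3SAT with $N$ variables cannot be solved in time $2^{o(N)}$ \cite{IP01}.

\begin{thm}\label{fpt}
Let $\Gamma$ be a nonempty finite set of types. For $\Gamma$-CGs, coverage can be decided in time $2^{\poly(m)}\poly(|G|)$, and disruption in time $2^{O(2^m/\sqrt m)}\poly(|G|)$. Both problems are PTIME-hard for all fixed $k$ and $m$. For $k=2$, disruption is NP-hard, and under ETH it cannot be decided in time $2^{o(2^m/\sqrt m)}\poly(|G|)$.
\end{thm}
\begin{proof}
There are $O(m)$ atoms, so the bound for coverage follows from Theorem~\ref{covup}. For disruption, enumerate the downward-closed families $\Delta\subseteq2^{[m]}$. By Hansel's bound \cite{Han66}, there are at most $3^{\binom{m}{\lfloor m/2\rfloor}}=2^{O(2^m/\sqrt m)}$ of them, and backtracking lists them in time $2^{O(m)}$ each. By (F3), each can be tested as in Theorem~\ref{disup} in time $2^{\poly(m)}\poly(|G|)$.

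Deciding whether Player~1 can force a terminating graph into a set of sinks is the monotone circuit value problem, which is PTIME-hard \cite{Gol77}. By Lemma~\ref{express}(2), we can take $m$ copies of this objective. For every $k$, Coverer then wins if Player~1 wins, and Disruptor wins otherwise.

Finally, consider a 3CNF formula with $N$ variables. Let $m$ be the least even number with $\binom m{m/2}\ge2N$. Then $2^m/\sqrt m=\Theta(N)$. Assign distinct sets $\delta(\ell)\subseteq[m]$ of size $m/2$ to the literals, in such a way that $\delta(\bar\ell)=[m]\setminus\delta(\ell)$. In the game, Coverer chooses a clause, and Disruptor chooses one of its literals, which is a sink. The objective $\alpha_i$ is to end in a literal $\ell$ with $i\in\delta(\ell)$.

A strategy for Disruptor selects a literal in each clause. Two sets of size $m/2$ cover $[m]$ iff they are complementary. So the strategy is disrupting against two agents iff it selects no two complementary literals. Such a strategy exists iff the formula is satisfiable. The game has polynomial size, which gives both lower bounds.
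\end{proof}

With an unbounded number of priorities or pairs, even two or three objectives are hard.

\begin{thm}\label{fixedm}
Fix $k$ and $m$.
\begin{enumerate}
\item Coverage for Streett objectives is in co-NP. Disruption for extended EL objectives is in PSPACE.
\item If $1\le k<m$, then coverage is co-NP-hard for parity objectives and PSPACE-hard for Rabin objectives.
\item If $2\le k<m$, then disruption is PSPACE-hard for parity objectives.
\end{enumerate}
\end{thm}
\begin{proof}
(1) For Streett objectives, the games $\Win(T,B)$ in (\ref{rec}) are Streett games. To certify that there is no covering strategy, guess a set $C'(j,B)$ for each of the constantly many pairs $(j,B)$, with $v_0\notin C'(k,[m])$. Define $T'(j,B)$ from these sets as in (\ref{rec}), and verify that $\Win(T'(j,B),B)\subseteq C'(j,B)$. By (F2), this verification is in NP. If it succeeds, then $C(j,B)\subseteq C'(j,B)$ by induction on $j$, so $v_0\notin C(k,[m])$. Conversely, if $v_0\notin C(k,[m])$, then the guess $C'=C$ succeeds.

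For disruption, there are constantly many families $\Delta$. For each, $\sat(\rho)\notin\Delta$ is an extended EL objective of polynomial size. Theorem~\ref{covup}, with one agent, decides the corresponding two-player game in PSPACE. Now apply determinacy and Lemma~\ref{delta}.

\medskip
For (2) and (3), Lemma~\ref{pad} allows us to consider only $(k,m)=(1,2)$ and $(k,m)=(2,3)$, respectively. Games with a conjunction of two parity objectives are co-NP-hard \cite{CHP07}. For the other two claims, we define parity objectives $P_1,\dots,P_4$ on $G_\Phi$. The priority of a literal of index $i$ is $4i$ plus the entry below, and all other vertices have priority $0$.
\[
\begin{array}{cc|cccc}
Q_i&\text{literal}&P_1&P_2&P_3&P_4\\\hline
\exists&x_i&0&1&0&1\\
\exists&\bar x_i&1&0&0&0\\
\forall&x_i&2&1&1&1\\
\forall&\bar x_i&1&2&1&1
\end{array}
\]
In a play of rank $i$, the largest recurring priorities are those of the recurring literals of $x_i$. The satisfied objectives are therefore as follows.
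\[
\begin{array}{c|ccc}
&\text{only $x_i$ recurs}&\text{only $\bar x_i$ recurs}&\text{both recur}\\\hline
Q_i=\exists&P_1,P_3\ \text{(good)}&P_2,P_3,P_4\ \text{(good)}&P_3\ \text{(bad)}\\
Q_i=\forall&P_1\ \text{(bad)}&P_2\ \text{(bad)}&P_1,P_2\ \text{(good)}
\end{array}
\]
Thus a play is good iff it satisfies both of the Rabin objectives $P_1\vee P_4$ and $P_2\vee P_3$. By Lemma~\ref{qbf}, this proves (2).

For (3), use the objectives $P_1,P_2,P_3$. A good play satisfies two of them and a bad play satisfies one. Add an initial vertex, owned by Coverer, with edges to $\hub$ and to sinks $s_1,s_2,s_3$, where ending in $s_j$ satisfies only $P_j$. If $\Phi$ is false, Disruptor can ensure that each play satisfies only one objective, so two agents cannot cover all three. If $\Phi$ is true, then against any given strategy of Disruptor, one agent can generate a good play and the other can go to the sink of the missing objective. Hence a disrupting strategy exists iff $\Phi$ is false.
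\end{proof}

\subsection{Completing the classification}\label{sum}

\begin{proof}[Proof of Theorem~\ref{main}]
Throughout, Lemma~\ref{pad} lifts lower bounds to larger $k$. Part (1) follows from Theorems~\ref{covup} and~\ref{covlow} and, for fixed $k$, from Lemma~\ref{normal} and Theorems~\ref{kup} and~\ref{klow}. Part (3) is contained in Theorem~\ref{fpt}.

The upper bounds in part (2) are Theorems~\ref{disup} and~\ref{mono}. By Lemma~\ref{express}(1), an increasing type expresses B\"uchi objectives and a decreasing type expresses co-B\"uchi objectives. Disruption is \St-hard for B\"uchi objectives \cite[Theorem~5.10]{KS26}, and for co-B\"uchi objectives with two agents \cite[Theorem~6.3]{KS26}. NP-hardness for two agents is in Theorem~\ref{fpt}.

It remains to consider a set $\Gamma$ in which not all types are increasing and not all are decreasing. If some type depends on $o$, then it expresses reachability or safety. Otherwise, some type fails to be non-decreasing in $z$ and so expresses co-B\"uchi objectives, and some type fails to be non-increasing in $z$ and so expresses B\"uchi objectives. In both cases Theorem~\ref{nexp} applies.
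\end{proof}

\begin{proof}[Proof of Theorem~\ref{classical}]
The first five rows are instances of Theorems~\ref{main} and~\ref{fpt}. Parity, Streett, Rabin, Muller, and EL objectives each include B\"uchi and co-B\"uchi objectives. So the two unrestricted columns, and the column for disruption with fixed $k$, follow from Theorems~\ref{covup}, \ref{disup}, and~\ref{main}.

Parity and Streett objectives are in normal form, and a Streett pair is a parity objective with three priorities. So their coverage problem for fixed $k$ is \St-complete by Theorems~\ref{kup} and~\ref{klow}(2). The remaining entries for parity, Streett, and Rabin objectives, and the remaining upper bounds for Muller and EL objectives, follow from Theorems~\ref{covup} and~\ref{fixedm}.

Finally, a CG with $m$ copies of one objective is equivalent to the two-player game with that objective. By (F1), this gives the remaining lower bounds for Muller, EL, and LTL objectives. The upper bounds for LTL are in Theorems~\ref{covup} and~\ref{disup}.
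\end{proof}

\section{Discussion}

The two problems react very differently to richer objectives. A covering strategy splits the agents at most $k-1$ times, and between splits it plays an ordinary game. This keeps coverage in PSPACE for all extended EL objectives. A disrupting strategy must be consistent across exponentially many plays, although only $k$ of them are compared at a time. Monotone objectives let Disruptor achieve this with a memoryless or round-robin strategy. Every other set of types lets two agents check an exponential tiling.

Some questions remain open. Our trichotomy for a fixed number of agents concerns finite sets of types. Among infinite sets we have treated the classical families only, and Lemma~\ref{normal} need not be polynomial for others. We have also not addressed the variants proposed in \cite{KS26} in which the agents communicate or Disruptor has several strategies. The proof of Theorem~\ref{nexp} depends on Disruptor committing to her strategy and on her answering each agent without seeing the other play. It would be interesting to know how much of the dichotomy survives when she can observe part of that play.

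\end{document}
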